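\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\newtheorem{defn}[cor]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Wiegold's conjecture for $\PSL_2(q)$ and a logarithmic bound for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that all generating $n$-tuples of a finite group $G$ are Nielsen equivalent once $n\ge d(G)+C\log m$. Here $d(G)$ is the minimal number of generators, $C$ is an absolute constant, and $m\ge2$ is any integer such that the nonabelian composition factors of $G$ embed into $S_m$. For $A_m$ and $S_m$ this replaces a linear bound by a logarithmic one.\\
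For the simple groups $\PSL_2(q)$ we obtain the optimal range $n\ge3$ for every $q$. This completes the proof of Wiegold's conjecture for that family.
\end{abstract}

A generating $n$-tuple of a group $G$ is the same thing as an epimorphism from the free group $F_n$ onto $G$. The group $\Aut(F_n)$ permutes these epimorphisms, and its orbits are called {\it Nielsen classes}. Wiegold's conjecture predicts a single class whenever $G$ is a finite simple group and $n\ge3$. More generally, it is asked whether every finite group has a single class as soon as $n>d(G)$. Both problems are discussed in the surveys \cite{Pa} and \cite{Lu}. They amount to the connectedness of the graphs on which the product replacement algorithm runs.\\[2mm]
Our first main result, Theorem~\ref{main}, answers the general question up to an additive term. There is a single class if
\[n\ge d(G)+\lambda(G)+4,\]
where $\lambda(G)$ depends only on which nonabelian simple groups occur as composition factors of $G$, and not on their multiplicities. For a permutation group of degree $m$ we have $\lambda(G)=O(\log m)$. In particular, $n\ge4\log_2m+6$ suffices for $A_m$ and $S_m$ if $m\ge25$. The earlier bounds for these groups that we know of are linear in $m$. We do not reach $n>d(G)$, and Wiegold's conjecture for alternating groups remains open.\\[2mm]
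Our second main result, Theorem~\ref{psl}, is Wiegold's conjecture for all simple groups $\PSL_2(q)$. Gilman \cite{Gi} proved it for prime $q$ in 1977. The case left over by later work is that of triples when $q$ is a proper power of an odd prime.\\[2mm]
Section~\ref{survey} reviews the earlier results and states the facts on simple groups that we use. In Section~\ref{orbits} we prove that the orbits of a permutation group are already those of a free factor of logarithmic rank. The two theorems are proved in Sections~\ref{general} and~\ref{linear}, which are independent of each other. All logarithms are to the base~2.

\section{Nielsen classes and simple groups}\label{survey}

In this section we fix the terminology and collect known results. These are labelled by letters.

\subsection{Nielsen moves}

\begin{defn}
A {\em Nielsen move} on a tuple $(g_1,\dots,g_n)$ of group elements exchanges two entries, inverts an entry, or multiplies an entry on the left or right by another one. Two tuples are {\em equivalent} if a sequence of such moves leads from one to the other.
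\end{defn}

The Nielsen moves generate $\Aut(F_n)$, so the equivalence classes are the Nielsen classes from above. An entry can be multiplied by any element of the subgroup generated by the other entries. In particular, if these generate the whole group, the entry can be replaced by an arbitrary element. We then call it {\it spare}.

\subsection{Earlier results}

{\bf Theorem A:}
{\it All generating $n$-tuples of a finite group $G$ are equivalent in the following cases:
\begin{itemize}
\item[a)] $G$ is solvable and $n>d(G)$ {\rm\cite{Du}}.
\item[b)] $G=\PSL_2(q)$ with $q\ge4$, and $n\ge4$ {\rm\cite{GS,Ga}}.
\item[c)] $G=\PSL_2(q)$ with $q\ge4$, and $n=3$, provided that $q$ is prime {\rm\cite{Gi}}, even {\rm\cite{Ev}}, or equal to $9$ {\rm\cite{Da}}.
\end{itemize}}

Wiegold's conjecture is also known for the Suzuki groups \cite{Ev} and for $\PSL_2(3^r)$ with $r$ prime \cite{MW}. For triples it has been checked in some small alternating groups, see \cite{Da,Pa}. Avni and Garion \cite{AG} proved that for simple groups of Lie type there is a single class once $n$ exceeds a constant depending on the rank. For simple groups of fixed rank over large fields this is stronger than our Theorem~\ref{main}.

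For an arbitrary finite group the standard bound is $n\ge d(G)+\mu(G)$, where $\mu(G)\le\log|G|$ is the largest size of an irredundant generating set, see \cite{Pa}. Whiston \cite{Wh} showed that $\mu(S_m)=m-1$ and $\mu(A_m)=m-2$. Estimates of $\mu$ for other groups can be found in \cite{Ha}.

\subsection{Facts on simple groups}

The following statements rest on the classification of finite simple groups. We write $P(T)$ for the least $m$ such that $T$ embeds into $S_m$. In the case of linear groups, every subspace counts as totally singular.\\[2mm]
{\bf Theorem B:}
{\it Let $T$ be a nonabelian finite simple group.
\begin{itemize}
\item[a)] For any $x,y\in T-\{1\}$ there is $z\in T$ with $\gen{x,z}=\gen{y,z}=T$ {\rm\cite{BGK}}.
\item[b)] A $4$-transitive group of degree $m\ge25$ contains $A_m$ {\rm\cite[Chap.~4]{Ca}}.
\item[c)] There is a constant $\ell_0$ with the following property {\rm\cite{LPS}}. If $T$ is classical with natural module of dimension $\ell\ge\ell_0$, then every subgroup $Y$ of $\Aut(T)$ that is induced by semilinear maps and is transitive on the totally singular $3$-subspaces contains $T$.
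\item[d)] If $T$ is of Lie type over $\FF_q$, then $P(T)\ge q^{1/2}$. If $T$ is classical of dimension $\ell\ge\ell_0$, then $P(T)\ge q^{\ell/2}$ {\rm\cite[Chap.~5]{KL}}.
\end{itemize}}

To read off c) from \cite{LPS}, suppose that $T\not\le Y$ and choose a maximal subgroup of $YT$ containing $Y$. Together with the parabolic subgroup $P_3$ it gives a maximal factorization of $YT$. By Theorem~A and Tables 1--3 of \cite{LPS}, no such factorization exists in large dimension.

Part a) has the following well known consequence, cf.\ \cite{Ev}.

\begin{lemma}\label{spread}
In a nonabelian finite simple group, all triples with a spare entry are equivalent.
\end{lemma}
\begin{proof}
Let $(a,b)$ and $(c,d)$ be generating pairs, and choose $z$ such that $(a,z)$ and $(c,z)$ generate. Changing one spare entry at a time, we pass from $(a,b,1)$ through $(a,b,z)$, $(a,c,z)$ and $(d,c,z)$ to $(d,c,1)$.
\end{proof}

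Finally we need Dickson's list of subgroups, see \cite[II.8]{Hu}.\\[2mm]
{\bf Theorem C:}
{\it Let $p$ be an odd prime and $H$ a finite subgroup of $\PGL_2(\overline{\FF}_p)$ without a fixed point on $\PP^1(\overline{\FF}_p)$. Then $H$ is dihedral of order prime to $p$, or isomorphic to $A_4$, $S_4$ or $A_5$, or conjugate to $\PSL_2(k)$ or $\PGL_2(k)$ for a finite subfield $k$.}

\section{Orbits of free factors}\label{orbits}

Throughout this section a finite group $G$ acts on a nonempty finite set $\Omega$. For a subgroup $K$ we denote by $o(K)$ the number of its orbits. We show that, on average over a Nielsen class, each further entry of a tuple removes at least half of the surplus orbits.

\subsection{An inequality for orbit numbers}

For $D=1$ the next lemma is the case of three permutations in Ree's inequality, which Scott \cite{Sc} extended to linear representations.

\begin{lemma}\label{three}
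For every subgroup $D\le G$ and all $b,c\in G$ we have
\[o(\gen{D,b})+o(\gen{D,c})+o(\gen{D,bc})\;\le\;o(D)+2\,o(\gen{D,b,c}).\]
\end{lemma}
\begin{proof}
Put $E=\gen{D,b,c}$, and let $V$ be the orthogonal complement of the $E$-invariant functions in $\RR^\Omega$. For $K\le E$ the space $V^K$ of invariants has dimension $o(K)-o(E)$. It therefore suffices to show that the subspaces $V^{\gen{D,b}}$, $V^{\gen{D,c}}$ and $V^{\gen{D,bc}}$ of $V^D$ form a direct sum.

Suppose that $v_1+v_2+v_3=0$ with vectors taken from these spaces in this order. From $cv_3=b^{-1}v_3$ we get
\[cv_1+v_2=v_1+b^{-1}v_2 .\]
Take the scalar product with $v_1$. Since $(b^{-1}v_2,v_1)=(v_2,bv_1)=(v_2,v_1)$, it follows that $(cv_1,v_1)=(v_1,v_1)$, and hence $cv_1=v_1$. Thus $v_1\in V^E=0$. The displayed equation now says that $b$ fixes $v_2$. So $v_2=0$, and then $v_3=0$.
\end{proof}

\subsection{Averaging over a Nielsen class}

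It is a familiar fact in computational group theory that logarithmically many random subproducts of the generators have, with high probability, the same orbits as the whole group, see \cite{BLS}. We need a version in which the new elements are part of an equivalent tuple.

\begin{prop}\label{halving}
Let $H\le G$ and $G=\gen{H,u_1,\dots,u_r}$. If $k\le r$ and $2^k\ge o(H)$, then $(u_1,\dots,u_r)$ is equivalent to a tuple $(w_1,\dots,w_r)$ such that $\gen{H,w_1,\dots,w_k}$ has the same orbits on $\Omega$ as $G$.
\end{prop}
\begin{proof}
Let $\mathcal N$ be the finite set of tuples equivalent to $(u_1,\dots,u_r)$. For $0\le j\le r$ let $e_j$ be the average over $\mathcal N$ of the nonnegative integer
\[o(\gen{H,w_1,\dots,w_j})-o(G).\]
Then $e_0<o(H)$ and $e_r=0$.

For $j\le r-2$ apply Lemma~\ref{three} with $D=\gen{H,w_1,\dots,w_j}$, $b=w_{j+1}$ and $c=w_{j+2}$. Exchanging $b$ with $c$ is a bijection of $\mathcal N$, and so is replacing $b$ by $bc$. Hence the three terms on the left hand side have the same average. We obtain $3e_{j+1}\le e_j+2e_{j+2}$, that is,
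\[e_j-2e_{j+1}\;\ge\;e_{j+1}-2e_{j+2}.\]
The last of these differences is $e_{r-1}-2e_r\ge0$, so all of them are nonnegative. Therefore $e_k\le2^{-k}e_0<1$, and some tuple in $\mathcal N$ contributes $0$ to $e_k$.
\end{proof}

\noindent{\bf Remark.}
The regular action of $(\ZZ/2\ZZ)^k$, with $H=1$, shows that the bound is sharp.

\section{The Nielsen classes of an arbitrary finite group}\label{general}

We shall argue by induction along a chief series, as Dunwoody did for solvable groups. The new work concerns the nonabelian chief factors. We treat one simple factor by means of Proposition~\ref{halving} and then pass to their product by a counting argument.

\subsection{The number $\lambda(G)$}

\begin{defn}\label{lambda}
For a nonabelian finite simple group $T$, let $\lambda(T)$ be the least integer $k$ with the following property. Every group $X$ with $T\le X\le\Aut(T)$ acts on a set $\Delta$ of at most $2^k$ points in such a way that each subgroup with the same orbits as $X$ contains $T$.

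For a finite group $G$, let $\lambda(G)$ be the maximum of $\lambda(T)$ over its nonabelian composition factors $T$, and put $\lambda(G)=0$ if there are none.
\end{defn}

\begin{prop}\label{size}
{\bf a)} For $m\ge25$ we have $\lambda(A_m)\le\lceil4\log m\rceil$.\\[1mm]
{\bf b)} There is an absolute constant $C_0$ with $\lambda(T)\le C_0\log P(T)$ for all $T$.
\end{prop}
\begin{proof}
a) Let $\Delta$ be the set of $4$-tuples of distinct points and use Theorem~B\,b).\\[1mm]
b) The regular action of $X$ gives $\lambda(T)\le\lceil\log|\Aut(T)|\rceil$. This takes care of any finite number of groups. By Theorem~B\,d) it also covers the groups of Lie type of bounded rank, because for them $|\Aut(T)|$ is at most a fixed power of $q$.

In view of a), only the classical groups of large dimension $\ell$ remain. Let $\Delta$ be the set of totally singular $3$-subspaces, to which we add the subspaces of codimension $3$ in the linear case. Then $\Aut(T)$ acts on $\Delta$, and $|\Delta|\le2q^{6\ell}$. If $Y\le X$ has the same orbits as $X$, then the elements of $Y$ that preserve dimensions are transitive on the totally singular $3$-subspaces. So $T\le Y$ by Theorem~B\,c), and the claim follows from Theorem~B\,d).
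\end{proof}

\subsection{Diagonal subgroups}

In this subsection $N=\prod_{i\in I}T_i$ is a minimal normal subgroup of a finite group $G$, with factors isomorphic to a nonabelian simple group $T$. The group $G$ acts transitively on $I$, and $N$ acts trivially. A subgroup of $N$ is {\it subdirect} if it projects onto each $T_i$. By Scott's lemma \cite{Sc2}, a subdirect subgroup is the direct product of full diagonal subgroups, one for each part of a partition of $I$.

Fix $K\le G$ such that $KN=G$ and $K\cap N$ is subdirect. For $K\le L\le G$ let $\mathcal P(L)$ be the partition belonging to $L\cap N$, and let $a(L)$ be the number of its parts. The partition is invariant under $LN=G$. For each part $B$, the projections $\pr_B(K\cap N)\le\pr_B(L\cap N)$ both have order $|T|$. Hence
\begin{equation}\label{diag}
L=K(L\cap N),\qquad L\cap N=\prod_{B\in\mathcal P(L)}\pr_B(K\cap N),\qquad|L\cap N|=|T|^{a(L)}.
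\end{equation}
In particular, $L$ is determined by $\mathcal P(L)$. If $K\le L'<L$, then $\mathcal P(L')$ is strictly coarser than $\mathcal P(L)$. All parts of an invariant partition have the same size, so in this case $a(L')\le a(L)/2$.

\begin{prop}\label{one}
Let $K=\gen{g_1,\dots,g_s}$ be as above, and let $(g_1,\dots,g_s,u_1,\dots,u_r)$ generate $G$, where $r\ge1$ and all $u_j$ lie in $N$. Then this tuple is equivalent to one whose first $s+1$ entries generate $G$.
\end{prop}
\begin{proof}
Among the equivalent tuples that begin with $g_1,\dots,g_s$ and continue with elements of $N$, choose one for which $a=a(L)$ is maximal, where $L=\gen{K,u_1}$. Assume that $L\ne G$. Then some later entry $v$ lies outside $L$. For $x\in L\cap N$ put
\[L_x=\gen{K,xv}.\]
We estimate the number of different groups $L_x$ in two ways.

Nielsen moves allow us to replace $v$ by $xv$ and to exchange the result with $u_1$. Thus $a(L_x)\le a$. If $L$ were contained in $L_x$, the two groups would be equal, and $v$ would lie in $L$. So $L\cap L_x<L$, and $|L\cap L_x\cap N|\le|T|^{a/2}$. If $L_x=L_y$, then $xy^{-1}=(xv)(yv)^{-1}$ belongs to $L\cap L_x\cap N$. As $x$ takes $|T|^a$ values, there are at least $|T|^{a/2}\ge60^{a/2}$ different groups $L_x$.

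On the other hand, let $\mathcal Q$ be the common refinement of $\mathcal P(L)$ and $\mathcal P(L_1)$. It is invariant and has at most $a^2$ parts. The group
\[N_{\mathcal Q}=\prod_{B\in\mathcal Q}\pr_B(K\cap N)\]
is normalized by $K$. By (\ref{diag}) it contains $L\cap N$ and $L_1\cap N$, and therefore all the elements $xv$. Hence $L_x\cap N\le KN_{\mathcal Q}\cap N=N_{\mathcal Q}$, and $\mathcal P(L_x)$ is a coarsening of $\mathcal Q$. Different groups $L_x$ thus give different invariant partitions of the transitive $G$-set $\mathcal Q$. Lemma~\ref{blocks} below bounds their number, and we find
\[\frac a2\log60\;\le\;\frac12\Big(2\log a+\frac12\Big)^2=2(\log a)^2+\log a+\frac18 .\]
For $a\ge1$ the functions $(\log a)^2/a$ and $(\log a)/a$ attain their maxima at $a=e^2$ and $a=e$, and these maxima are less than $1.13$ and $0.54$. So the right hand side is less than $2.93\,a$. The left hand side exceeds $2.95\,a$, a contradiction.
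\end{proof}

\begin{lemma}\label{blocks}
A transitive action on at most $b$ points has at most $2^{(\log b+1/2)^2/2}$ invariant partitions.
\end{lemma}
\begin{proof}
For real $b\ge1$ let $f(b)$ be the largest possible number of invariant partitions. Then $f(b)=1$ for $b<2$. Every invariant partition other than the one into points is a coarsening of a minimal such partition. For two different minimal ones, the parts through a given point have only this point in common. Hence there are at most $b-1$ minimal partitions, and each has at most $b/2$ parts. For $b\ge2$ this gives
\[f(b)\le1+(b-1)f(b/2)\le b\,f(b/2).\]
With $\beta=\log b$ and $j=\lfloor\beta\rfloor$ we conclude that
\[\log f(b)\le\sum_{i=0}^{j}(\beta-i)=(j+1)\Big(\beta-\frac j2\Big)\le\frac12\Big(\beta+\frac12\Big)^2.\qedhere\]
\end{proof}

\subsection{The logarithmic bound}

\begin{thm}\label{main}
Let $G$ be a finite group and $n\ge d(G)+\lambda(G)+4$. Then all generating $n$-tuples of $G$ are equivalent.
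\end{thm}
\begin{proof}
We prove the following statement by induction on $|G|$: if $t_1,\dots,t_d$ generate $G$ and $r=n-d\ge\lambda(G)+4$, then every generating $n$-tuple is equivalent to $(t_1,\dots,t_d,1,\dots,1)$.

This is clear for $G=1$. Otherwise let $N$ be a minimal normal subgroup. We have $\lambda(G/N)\le\lambda(G)$, and Nielsen moves can be lifted from $G/N$ to $G$. By induction we may therefore assume that the given tuple is
\[(g_1,\dots,g_d,u_1,\dots,u_r)\qquad\mbox{with }g_i\in t_iN\mbox{ and }u_j\in N.\]
The group $H=\gen{g_1,\dots,g_d}$ satisfies $HN=G$.\\[2mm]
{\bf First step:} We make the last two entries spare without changing the $g_i$. More precisely, we achieve that the first $d+\lambda(G)+2$ entries generate $G$.

Suppose that $N$ is abelian. If $H\ne G$, we may assume that $u_1\ne1$. Then $\gen{H,u_1}\cap N$ is nontrivial and normalized by $HN=G$. So it equals $N$, and $\gen{H,u_1}=G$.

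Now let $N=\prod_{i\in I}T_i$ be nonabelian, let $T_1$ be one of the factors, and put $k=\lambda(T_1)$. Let $G_1$ be the normalizer of $T_1$ and $X$ its image in $\Aut(T_1)$. Choose an $X$-set $\Delta$ as in Definition~\ref{lambda} and form the induced $G$-set
\[\Omega=G\times_{G_1}\Delta.\]
Every subgroup $K\ge H$ is transitive on $I=G/G_1$. Its orbits on $\Omega$ therefore correspond bijectively to the orbits of $K\cap G_1$ on $\Delta$. In particular $o(H)\le|\Delta|\le2^k$.

By Proposition~\ref{halving} we may assume that $K_0=\gen{H,u_1,\dots,u_k}$ has the same orbits on $\Omega$ as $G$. The moves used there involve only the $u_j$, so these entries stay in $N$. By the choice of $\Delta$, the group $K_0\cap G_1$ induces all inner automorphisms of $T_1$. Consequently, for any $K\ge K_0$, the projection of $K\cap N$ to $T_1$ is normal in $T_1$. Since $K$ is transitive on $I$, the group $K\cap N$ is either trivial or subdirect.

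If $K_0\ne G$, one of the entries $u_j$ with $j>k$ is nontrivial, and we may assume that it is $u_{k+1}$. Then $K=\gen{K_0,u_{k+1}}$ meets $N$ in a subdirect subgroup. Proposition~\ref{one}, whose proof leaves the generators of $K$ unchanged, now yields a tuple whose first $d+k+2$ entries generate $G$.\\[2mm]
{\bf Second step:} We move the $g_i$ to the $t_i$.

Replace the last two entries by elements $y_1,y_2$ of $N$, chosen as follows. If $N$ is abelian, let $y_1=y_2\ne1$. Otherwise let $y_1,y_2$ generate $T_1$, which is possible by Theorem~B\,a). In both cases, the conjugates of $y_1,y_2$ under any subgroup that maps onto $G/N$ generate $N$. Hence
\[\gen{g_1',\dots,g_d',y_1,y_2}=G\qquad\mbox{whenever }g_i'\in t_iN\mbox{ for all }i.\]
So the entry in position $d+1$ is spare as long as the first $d$ entries remain in their cosets. For $i=1,\dots,d$ in turn, we set it equal to $g_i^{-1}t_i$ and multiply $g_i$ by it. Afterwards the tuple begins with $t_1,\dots,t_d$, and all other entries can be replaced by~$1$.
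\end{proof}

\begin{cor}
There is an absolute constant $C$ such that all generating $n$-tuples of a finite group $G$ are equivalent in each of the following cases, where $m\ge2$:
\begin{itemize}
\item[a)] Every nonabelian composition factor of $G$ embeds into $S_m$, and $n\ge d(G)+C\log m$.
\item[b)] $G$ is a subgroup of $S_m$, and $n\ge d(G)+C\log m$.
\item[c)] $G$ is $A_m$ or $S_m$ with $m\ge25$, and $n\ge4\log m+6$.
\end{itemize}
\end{cor}
\begin{proof}
Parts a) and c) follow from Theorem~\ref{main} and Proposition~\ref{size}.

For b) we recall why the composition factors of $G\le S_m$ embed into $S_m$, using induction on $m$. If $G$ is intransitive or imprimitive, it has a subnormal series whose factors are permutation groups of smaller degree. If $G$ is primitive, a minimal normal subgroup $N$ is transitive. Its composition factors are subgroups of $G$, and $G/N$ is a quotient of a point stabilizer, which has degree $m-1$.
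\end{proof}

\section{The generating triples of $\PSL_2(q)$}\label{linear}

By Theorem~A we may assume in this section that $n=3$ and $G=\PSL_2(q)$, where $q\ne9$ is a proper power of an odd prime $p$. We fix a Nielsen class of generating triples. An element or a pair is called {\it primitive} if some triple in this class begins with it. By Lemma~\ref{spread}, our task is to find a primitive pair that generates $G$.

We regard $G$ as a subgroup of $\PGL_2(\overline{\FF}_p)$ and represent its elements by matrices of determinant $1$. Traces are then defined up to sign. Fixed points are taken on $\PP^1(\overline{\FF}_p)$. Writing $\varphi$ for a root of $x^2=x+1$, the elements of order $2$, $3$, $4$ and $5$ have trace $0$, $\pm1$, $\pm\sqrt2$ and $\pm\varphi^{\pm1}$, respectively.

\subsection{Pairs without a fixed point}

\begin{lemma}\label{partner}
Every primitive element $a$ of order at least $3$ belongs to a primitive pair $(a,w)$ such that $\gen{a,w}$ has no fixed point and is not dihedral of order prime to $p$.
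\end{lemma}
\begin{proof}
Let $(a,b,c)$ be a triple in our class. If $a$ has only one fixed point, its order is $p$. In that case we let $w$ be one of $b$, $c$ that moves this point.

Otherwise $a$ has two fixed points, and every dihedral group containing $a$ preserves the set formed by them. Consider the three stabilizers in $G$ of the first point, of the second point and of this set. They are solvable and contain $a$. Put $e=(bc)^{-1}$. Any two of $b,c,e$ generate $G$ together with $a$, so none of the stabilizers contains two of them. It suffices to show that one of $b,c,e$ lies in none of the stabilizers.

If this is false, we may assume after a cyclic permutation that $e$ fixes one of the two points, say $x$, that $c$ fixes the other one, $y$, and that $b$ exchanges them. Then $x=bce(x)=bc(x)$ gives $c(x)=y=c(y)$, which is impossible.
\end{proof}

\begin{defn}
A primitive pair is {\em large, with field $k$,} if $|k|\ge5$ and the pair generates a conjugate of $\PSL_2(k)$ or $\PGL_2(k)$ in $\PGL_2(\overline{\FF}_p)$.
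\end{defn}

By Lemma~\ref{partner} and Theorem~C, every primitive element $a$ of order greater than $5$ belongs to a large pair. The field of this pair contains $\tr(a)^2$.

\subsection{Enlarging the field}

\begin{prop}\label{grow}
If there is a large pair, then there is a primitive pair that generates $G$.
\end{prop}
\begin{proof}
Let $(a,b,c)$ be a triple in our class such that $(a,b)$ is large, with a field $k=\FF_{p^e}$ of maximal order. After conjugation we have $\PSL_2(k)\le\gen{a,b}\le\PGL_2(k)$. If $c\in\PGL_2(k)$, the simplicity of $G$ gives $G=\PSL_2(k)=\gen{a,b}$. So assume that $c\notin\PGL_2(k)$.

Since $\SL_2(k)$ spans $M_2(k)$, there is $h\in\SL_2(k)$ with $\alpha=\tr(hc)\ne0$. The identity and the nilpotent matrices also span $M_2(k)$, and $\alpha^{-1}hc\notin M_2(k)$. Hence there is a nilpotent $\nu\in M_2(k)$ with $\beta=\tr(\nu hc)\notin k\alpha$. The elements
\[w_x=(1+x\nu)hc\qquad(x\in k)\]
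are primitive. Their traces $\alpha+x\beta$ are pairwise linearly independent over $k$. Put $\tau_x=(\alpha+x\beta)^2$. We shall find $x$ such that $\FF_p(\tau_x)$ properly contains $k$ and $w_x$ has order greater than $5$. This contradicts the choice of $k$. Three kinds of values $x$ have to be excluded.\\[2mm]
{\em Case 1:} $\tau_x\in k$. The square roots of the elements of $k^\times$ form two cosets of $k^\times$. So this happens for at most two values of $x$.\\[2mm]
{\em Case 2:} $\FF_p(\tau_x)$ does not contain $k$. For a prime $\ell$ dividing $e$, let $E_\ell$ be the union of all fields $\FF_{p^f}$ such that $f$ has smaller $\ell$-adic valuation than $e$. This is a field with $E_\ell\cap k=\FF_{p^{e/\ell}}$, and in the present case $\tau_x$ lies in some $E_\ell$. The square roots of the elements of $E_\ell^\times$ form at most two cosets of $E_\ell^\times$. If one coset contains the traces belonging to $x_1\ne x_2$ and to $x$, then
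\[\frac{x-x_1}{x_2-x_1}\in E_\ell\cap k.\]
So this case occurs for at most $2\sum_{\ell\mid e}p^{e/\ell}$ values of $x$.\\[2mm]
{\em Case 3:} $\FF_p(\tau_x)$ properly contains $k$, but $w_x$ has order at most $5$. Then $e=1$ and the trace of $w_x$ is $\pm\varphi^{\pm1}$. This happens for at most two values of $x$.\\[2mm]
If $e=1$, we have excluded at most $4<|k|$ values. If $e\ge2$, put $j=\lfloor e/2\rfloor$. Then the number of excluded values is at most
\[2+2(p+\dots+p^j)\;\le\;2+3(p^j-1)\;<\;p^{j+1}\;\le\;|k|.\qedhere\]
\end{proof}

\subsection{Primitive elements of small order}

It remains to produce one large pair. The obstacle comes from the subgroups $S_4$ and $A_5$, and we remove it by lifting to characteristic $0$.

\begin{prop}\label{exists}
There is a large pair.
\end{prop}
\begin{proof}
Assume that there is none. Then every primitive element has order at most $5$.\\[2mm]
{\bf First step:} We find a coset on which only a few traces occur.

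For a triple $(a,b,c)$ in our class, the trace of any word in $a,b,c$ is an integral polynomial in the traces of $a$, $b$, $c$, $ab$, $ac$, $bc$ and $abc$, by Fricke's classical identities. These seven traces therefore generate $\FF_q$. They belong to primitive elements, so they lie in $\FF_{p^2}$. Hence $q=p^2$ and $p\ge5$, and some primitive element $a$ has trace outside $\FF_p$. By Lemma~\ref{partner} and Theorem~C it begins a triple $(a,b,c)$ for which $H=\gen{a,b}$ has no fixed point and is as in one row of the following table. The last two columns define a ring $\mathcal O$ and a subset $S$ of it.
\[
\begin{array}{c|c|c|c|c}
\mbox{order of }a&H&p&\mathcal O&S\\\hline
4&S_4&p\ge5&\ZZ[\sqrt2]&\{0,\pm1,\pm\sqrt2\}\\
5&A_5&p\ge7&\ZZ[\varphi]&\{0,\pm1,\pm\varphi,\pm\varphi^{-1}\}
\end{array}
\]
In both rows $p$ is inert in $\mathcal O$. We identify $\mathcal O/p\mathcal O$ with $\FF_q$ and note that $S$ injects into this field.

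We claim that the trace of every $w\in Hc$ lies in the image of $S$. The pair $(a,w)$ is primitive, and $w\ne1$ because $H\ne G$. So we only have to exclude that the orders of $a$ and $w$ are $4$ and $5$, in either order. In that event $\gen{a,w}$ has a fixed point by Theorem~C.

If $p\ne5$, the multipliers of $a$ and $w$ at this point have orders $4$ and $5$. Then the order of the primitive element $aw$ is at least $20$, a contradiction. If $p=5$, then $w$ has order $5$ and only one fixed point. For every $h\in H$ the pair $(hah^{-1},w)$ is primitive as well, so $hah^{-1}$ fixes this point. But these conjugates generate $H\cong S_4$, which has no fixed point. This proves the claim.\\[2mm]
{\bf Second step:} We lift $H$.

The preimage $\tilde H$ of $H$ in $\SL_2(q)$ has order prime to $p$. It therefore lifts to a subgroup of $\SL_2(\mathcal O_p)$, where $\mathcal O_p$ is the completion of $\mathcal O$ at $p$. We identify $\tilde H$ with this lift. Its elements other than $\pm1$ have trace in $S$. Let $R$ be the $\mathcal O$-span of $\tilde H$ in $M_2(\mathcal O_p)$.

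Choose generators $x,y$ of $\tilde H$ such that $x$, $y$ and $xy$ have orders $2$, $3$ and $4$ (resp.\ $5$) in $H$. The Gram determinant of $1,x,y,xy$ for the form $\tr(uv)$ is
\[-(\tr[x,y]-2)^2=-(\tr(xy)^2-3)^2,\]
which is a unit of $\mathcal O$. Since all traces on $R$ lie in $\mathcal O$, these four elements form an $\mathcal O$-basis of $R$, and the trace form identifies $R$ with its dual.

Thus $R$ is an order in a quaternion algebra over a real quadratic field. This algebra is definite at both real places, because $\tilde H$ does not embed into $\SL_2(\RR)$. So the elements of determinant $1$ in $R$ form a finite subgroup of $\mathrm{SU}(2)$. This group equals $\tilde H$, since $S_4$ and $A_5$ are maximal among the finite subgroups of $\mathrm{SO}(3)$.\\[2mm]
{\bf Third step:} We lift $c$.

Fix a matrix in $\SL_2(q)$ representing $c$. For $h\in\tilde H$ let $f(h)\in S$ be the element that reduces to $\tr(hc)$. We assert that
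\begin{equation}\label{ch}
f(gh)+f(g^{-1}h)=\tr(g)f(h)\qquad\mbox{for all }g,h\in\tilde H.
\end{equation}
This is clear for $g=\pm1$. For other $g$ it holds modulo $p$ by the Cayley--Hamilton theorem. In both real embeddings the difference of the two sides has absolute value at most $2\sqrt2+2<5$ in the first row of the table, and less than $6$ in the second row. A multiple of $p$ in $\mathcal O$ whose two absolute values are less than $p$ is zero. This proves (\ref{ch}).

Extend $f$ linearly to the group ring $\mathcal O[\tilde H]$. By (\ref{ch}) it vanishes on the span $J$ of the elements $(g+g^{-1}-\tr(g))h$, which is a two-sided ideal. The relations for $g=x$, $y$ and $xy$ show that $1,x,y,xy$ span the group ring modulo $J$. By the second step there is $\tilde c\in R$ such that $\tr(h\tilde c)=f(h)$ for these four elements $h$. Both sides vanish on $J$, so the equation holds for all $h\in\tilde H$. In particular $\tilde c$ reduces to $c$, and $\det\tilde c\equiv1\bmod p$.

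The orthogonality relations for the irreducible subgroup $\tilde H$ of $\mathrm{SU}(2)$ give
\[\det\tilde c=\frac1{|\tilde H|}\sum_{h\in\tilde H}\tr(h\tilde c)^2=\frac1{|\tilde H|}\sum_{h\in\tilde H}f(h)^2 .\]
Hence $\det\tilde c$ lies between $0$ and $3$ in both real embeddings, and the congruence forces $\det\tilde c=1$. By the second step $\tilde c\in\tilde H$. Thus $c\in H$ and $G=H$, which is absurd.
\end{proof}

\begin{thm}\label{psl}
For every prime power $q\ge4$ and every $n\ge3$, all generating $n$-tuples of $\PSL_2(q)$ are equivalent.
\end{thm}
\begin{proof}
In the cases not covered by Theorem~A, Propositions~\ref{exists} and~\ref{grow} show that every Nielsen class of generating triples contains a triple with a spare entry. By Lemma~\ref{spread} there is only one such class.
\end{proof}

\begin{thebibliography}{BGK}

\bibitem[AG]{AG} N.~Avni, S.~Garion: Connectivity of the product replacement graph of simple groups of bounded Lie rank. J.~Algebra 320 (2008).

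\bibitem[BLS]{BLS} L.~Babai, E.~M.~Luks, \'A.~Seress: Fast management of permutation groups~I. SIAM J.~Comput. 26 (1997).

\bibitem[BGK]{BGK} T.~Breuer, R.~M.~Guralnick, W.~M.~Kantor: Probabilistic generation of finite simple groups~II. J.~Algebra 320 (2008).

\bibitem[Ca]{Ca} P.~J.~Cameron: Permutation Groups. Cambridge University Press, 1999.

\bibitem[Da]{Da} C.~David: $T_3$-systems of finite simple groups. Rend. Sem. Mat. Univ. Padova 89 (1993).

\bibitem[Du]{Du} M.~J.~Dunwoody: Nielsen transformations. In: Computational Problems in Abstract Algebra, Pergamon, 1970.

\bibitem[Ev]{Ev} M.~J.~Evans: $T$-systems of certain finite simple groups. Math. Proc. Cambridge Philos. Soc. 113 (1993).

\bibitem[Ga]{Ga} S.~Garion: Connectivity of the product replacement algorithm graph of $\PSL(2,q)$. J.~Group Theory 11 (2008).

\bibitem[Gi]{Gi} R.~Gilman: Finite quotients of the automorphism group of a free group. Canad. J.~Math. 29 (1977).

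\bibitem[GS]{GS} H.~Glover, D.~Sjerve: The genus of $\PSL_2(q)$. J.~Reine Angew. Math. 380 (1987).

\bibitem[Ha]{Ha} S.~Harper: The maximal size of a minimal generating set. Forum Math. Sigma 11 (2023).

\bibitem[Hu]{Hu} B.~Huppert: Endliche Gruppen~I. Springer, 1967.

\bibitem[KL]{KL} P.~Kleidman, M.~W.~Liebeck: The Subgroup Structure of the Finite Classical Groups. Cambridge University Press, 1990.

\bibitem[LPS]{LPS} M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl: The maximal factorizations of the finite simple groups and their automorphism groups. Mem. Amer. Math. Soc. 86, no.~432 (1990).

\bibitem[Lu]{Lu} A.~Lubotzky: Dynamics of $\Aut(F_n)$ actions on group presentations and representations. In: Geometry, Rigidity, and Group Actions, University of Chicago Press, 2011.

\bibitem[MW]{MW} D.~McCullough, M.~Wanderley: Free actions on handlebodies. J.~Pure Appl. Algebra 181 (2003).

\bibitem[Pa]{Pa} I.~Pak: What do we know about the product replacement algorithm? In: Groups and Computation~III, de Gruyter, 2001.

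\bibitem[Sc1]{Sc} L.~L.~Scott: Matrices and cohomology. Ann. of Math. 105 (1977).

\bibitem[Sc2]{Sc2} L.~L.~Scott: Representations in characteristic $p$. In: The Santa Cruz Conference on Finite Groups, Proc. Sympos. Pure Math. 37, 1980.

\bibitem[Wh]{Wh} J.~Whiston: Maximal independent generating sets of the symmetric group. J.~Algebra 232 (2000).

\end{thebibliography}

\end{document}
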